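# A Short Completeness Proof for the Minimum Many-Valued Modal Logic over a Finite Residuated Lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

Bou, Esteva, Godo and Rodríguez axiomatized the local modal logic of a finite residuated lattice with canonical constants, for arbitrary frames, for idempotent frames and, when there is a unique coatom, for crisp frames. They also treated arbitrary and crisp frames over a finite MV chain without constants. We prove these five completeness theorems by one short argument, in which the degree to which a world is accessible is a coordinate of that world. A single Truth Lemma reduces completeness to a finite problem, and each calculus solves this problem with one application of one rule. The argument also gives global completeness, and a calculus for finite MV chains whose only modal rule is Monotonicity.

## 1 Introduction

In a Kripke model over a residuated lattice $\mathbf A$, both the formulas and the accessibility relation take values in $A$. The normality axiom (K) may then fail, and the classical completeness proof does not apply as it stands. For finite $\mathbf A$, complete calculi were found by Bou, Esteva, Godo and Rodríguez [2]. The purpose of this article is to simplify the proof of their result.

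The proof in [2] fixes a canonical accessibility relation, given by an infimum over all formulas, and then has to show that this relation is large enough. For each truth value it establishes a consequence from infinitely many premises. It extracts a finite set of premises from each consequence, merges these sets into one implication, and brings that implication under the box. Each further case needs its own addition:

- Idempotent frames need an analysis of the canonical relation.
- Crisp frames need a second canonical model and a second Truth Lemma.
- MV chains need a third Truth Lemma, which passes through the logic with constants and a generalized rule. Their crisp frames need another analysis of the relation.

We search for a successor and for its degree of accessibility at the same time. A world is a pair $(w,b)$, where $w$ evaluates formulas and $b$ is an admissible degree, and every arrow into $(w,b)$ has degree $b$ or $0$. The frame therefore lies in the intended class by construction. Since the space of pairs is compact, a successor only has to be found for finitely many formulas at a time. It is obtained by reading a rule of the calculus backwards: if the conclusion fails somewhere, then a premise fails somewhere. None of the steps listed above is needed.

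Closure under substitutions plays no part in the argument. So it also gives completeness for the global logics, which [2] obtains only for crisp frames.

**Structure and contents of the article.** Section 2 fixes the non-modal background. Section 3 presents the calculi, states the main theorem, checks soundness and discusses earlier work. Section 4 proves the Truth Lemma and settles the cases with canonical constants. Section 5 settles the MV chains. Section 6 records some consequences and open problems. No result of [2] is used in the proofs.

**Notation.** The letters $a,b,c$ denote truth values, $v,w$ evaluations, and $x,y$ worlds. An empty conjunction is the formula $1$. Numbered references to [2] follow its arXiv version.

## 2 Non-modal preliminaries

A *residuated lattice* $\mathbf A=\langle A,\wedge,\vee,\odot,\to,1,0\rangle$ is a bounded lattice with a commutative monoid operation $\odot$, whose unit is the top element $1$, such that
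$$a\odot b\leqslant c\iff b\leqslant a\to c .$$
In particular, $\odot$ is monotone, $a\odot b\leqslant a$, and $a\to b=1$ iff $a\leqslant b$. We put $\neg a:=a\to0$ and $a\leftrightarrow b:=(a\to b)\odot(b\to a)$. Throughout, $\mathbf A$ is finite. We write $\mathbf A^{\mathbf c}$ when the language has a *canonical constant* $\overline a$, interpreted as $a$, for each $a\in A$.

The MV chain $\textbf{Ł}_n$ has universe $\{0,\frac1{n-1},\dots,1\}$, with $a\odot b=\max\{0,a+b-1\}$ and $a\to b=\min\{1,1-a+b\}$. For each element $a$ we fix a constant-free formula $\eta_a(p)$ that takes the value $1$ when $a\leqslant p$ and the value $0$ otherwise. Such formulas exist by McNaughton's theorem [5], and they are part of the definition of the calculi below.

The set $Fm$ of modal formulas is built from countably many variables with the non-modal connectives and $\Box$. An *evaluation* is a map $w:Fm\to A$ that respects the non-modal connectives, including any constants. Thus it treats the formulas $\Box\varphi$ as further variables. We write $\Gamma\vdash_{\mathbf A}\varphi$ if every evaluation sending all of $\Gamma$ to $1$ sends $\varphi$ to $1$.

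As in [2], a sound and strongly complete calculus $\mathsf H$ for the non-modal logic is given, in the language under consideration. Applied to modal formulas, its schemata axiomatize $\vdash_{\mathbf A}$. For $\textbf{Ł}_n$ one can take Modus Ponens as its only rule [5].

## 3 The modal logics and their calculi

### 3.1 The local and global modal logics

A *Kripke model* $\langle X,R,V\rangle$ consists of a nonempty set $X$, a map $R:X\times X\to A$, and an evaluation $V(\cdot,x)$ for each $x\in X$, such that
$$V(\Box\varphi,x)=\bigwedge_{y\in X}\bigl(R(x,y)\to V(\varphi,y)\bigr).$$
It is determined by $R$ and the values of the variables. By residuation, the clause for $\Box$ says that
$$a\leqslant V(\Box\varphi,x)\iff R(x,y)\odot a\leqslant V(\varphi,y)\ \text{ for all }y\in X. \tag{3.1}$$

Each class $\mathsf K$ of frames considered here is defined by requiring $R$ to take its values in a set $B$ with $0\in B\subseteq A$. This set is

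- $A$, for the class $\mathsf{Fr}$ of all frames;
- $\{b:b\odot b=b\}$, for the class $\mathsf{IFr}$ of idempotent frames;
- $\{0,1\}$, for the class $\mathsf{CFr}$ of crisp frames.

In a crisp frame, $y$ is a *successor* of $x$ if $R(x,y)=1$, and $\Box$ is the meet over the successors.

A formula is *valid* in a model if it has value $1$ at every world. We write $\Gamma\vdash^l_{\mathsf K}\varphi$ if, in models over $\mathsf K$, the formula $\varphi$ has value $1$ at every world where all of $\Gamma$ does. We write $\Gamma\vdash^g_{\mathsf K}\varphi$ if $\varphi$ is valid in every model over $\mathsf K$ in which all of $\Gamma$ is valid.

### 3.2 The calculi

Every calculus in this article contains $\mathsf H$, the axioms
$$\Box1\qquad\text{and}\qquad(\Box\varphi\wedge\Box\psi)\to\Box(\varphi\wedge\psi),$$
and the Monotonicity rule $(\mathsf{Mon})$: from $\varphi\to\psi$ infer $\Box\varphi\to\Box\psi$. The five calculi of [2] are obtained by the additions in Table 1.

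| Calculus | Algebra | Class $\mathsf K$ | Additions |
|---|---|---|---|
| $\mathsf C_1$ | $\mathbf A^{\mathbf c}$ | $\mathsf{Fr}$ | $(\mathsf{Ax}_a)$: $\Box(\overline a\to\varphi)\leftrightarrow(\overline a\to\Box\varphi)$, for $a\in A$ |
| $\mathsf C_2$ | $\mathbf A^{\mathbf c}$ | $\mathsf{IFr}$ | those of $\mathsf C_1$, and $(\Box\varphi\odot\Box\varphi)\to\Box(\varphi\odot\varphi)$ |
| $\mathsf C_3$ | $\mathbf A^{\mathbf c}$ with unique coatom $k$ | $\mathsf{CFr}$ | those of $\mathsf C_1$, and $\Box(\overline k\vee\varphi)\to(\overline k\vee\Box\varphi)$ |
| $\mathsf C_4$ | $\textbf{Ł}_n$ | $\mathsf{Fr}$ | the rules $(\mathsf R_a)$, for $a\neq0$ |
| $\mathsf C_5$ | $\textbf{Ł}_n$ | $\mathsf{CFr}$ | those of $\mathsf C_4$, and $\eta_a(\Box\varphi)\to\Box\eta_a(\varphi)$, for $a\ne0$ |

TABLE 1. The five calculi

Here $(\mathsf R_a)$ is the rule
$$\frac{\bigl(\bigwedge_{c\neq0}\eta_{b\odot c}(\varphi_c)\bigr)\to\eta_{b\odot a}(\varphi)\quad\text{for every }b>\neg a}{\bigl(\bigwedge_{c\neq0}\eta_c(\Box\varphi_c)\bigr)\to\eta_a(\Box\varphi)}.$$
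Over $\textbf{Ł}_n$, idempotent frames and crisp frames are the same.

A *theory* of a calculus is a set of formulas that contains all instances of its axioms and is closed under all instances of its rules. A formula is *derivable from* $\Gamma$ if it lies in the least theory containing $\Gamma$. The least theory of all is denoted by $\mathsf L$. It is closed under substitutions, because the axioms and rules are schemata.

**Theorem 3.1** (Main Theorem). *For each row of Table 1, the following hold.*

1. *An evaluation has the form $V(\cdot,x)$, for a world $x$ of a model over $\mathsf K$, iff it sends all of $\mathsf L$ to $1$.*
2. *$\Gamma\vdash^l_{\mathsf K}\varphi$ iff $\mathsf L\cup\Gamma\vdash_{\mathbf A}\varphi$, for every set $\Gamma\cup\{\varphi\}$ of formulas. Hence $\mathsf L$ is the set of formulas valid over $\mathsf K$, and the local logic is axiomatized by $\mathsf L$ and the rules of $\mathsf H$.*
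3. *$\Gamma\vdash^g_{\mathsf K}\varphi$ iff $\varphi$ is derivable from $\Gamma$, for every set $\Gamma\cup\{\varphi\}$ of formulas.*

Together with Corollary 5.2, this contains Theorems 4.11, 4.13, 4.22, 5.9 and 5.14 of [2]. We begin with the routine half.

**Lemma 3.2** (Soundness). *For each row of Table 1, the formulas valid in a given model over $\mathsf K$ form a theory.*

*Proof.* The calculus $\mathsf H$ is sound at each world. The common modal axioms, $(\mathsf{Mon})$ and $(\mathsf{Ax}_a)$ follow at once from (3.1).

For $\mathsf C_2$, put $a=V(\Box\varphi,x)$. If $b=R(x,y)$ is idempotent, then $b\odot a\odot a=(b\odot a)\odot(b\odot a)\leqslant V(\varphi\odot\varphi,y)$. Now apply (3.1).

For $\mathsf C_3$, either $V(\Box\varphi,x)=1$, or some successor $y$ has $V(\varphi,y)\leqslant k$, and then $V(\Box(\overline k\vee\varphi),x)\leqslant k$. The axiom holds in both cases.

For $(\mathsf R_a)$, let the premises be valid and let $c\leqslant V(\Box\varphi_c,x)$ for all $c\neq0$. Take any $y$ and put $b=R(x,y)$, so that $b\odot c\leqslant V(\varphi_c,y)$ for all $c\ne0$. Then $b\odot a\leqslant V(\varphi,y)$: this follows from a premise if $b>\neg a$, and otherwise $b\odot a=0$. Hence $a\leqslant V(\Box\varphi,x)$.

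For $\mathsf C_5$, if $a\leqslant V(\Box\varphi,x)$, then $\eta_a(\varphi)$ has value $1$ at every successor of $x$. ∎

### 3.3 Previous related works

The semantics is due to Fitting [6], who treated finite Heyting algebras. Crisp frames over $\textbf{Ł}_n$ were first axiomatized by Hansoul and Teheux [7].

The closest work is [2] itself. We take from it the calculi, the use of evaluations in building worlds, and the formulas that occur in Lemma 4.5, including the use of powers for idempotent frames [2, Remark 4.15]. The idea of regarding the degree as an unknown also appears there, in the metarule $(\mathsf{OrdPres}^*)$ and in the non-modal companion, although the completeness proofs handle one degree at a time. Our contribution is to put the degree into the world and to apply compactness to the pairs.

The witnesses of Section 4 are a graded form of the classical Existence Lemma [1]. Passing from finite one-step problems to strong completeness by a limit argument is familiar from coalgebraic logic [10].

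Later work on preference logics [13] and on dynamic logic [11] builds on [2]. Lin and Liau [9] reduce weak completeness to one-step completeness, and Kurz, Poiger and Teheux [8] treat crisp frames by duality. Both work with algebras in which the relevant two-valued tests are definable, and this need not hold in $\mathbf A^{\mathbf c}$. Busaniche, Cordero and Rodríguez [4] study the logic over $\textbf{Ł}_n$ algebraically. As we recall it, their treatment includes global completeness, and we claim no priority for item 3 of Theorem 3.1.

## 4 Completeness when there are canonical constants

### 4.1 Witnesses and the Truth Lemma

This subsection applies with or without constants. Fix a calculus, a class $\mathsf K$ with its set $B$ of degrees, and a theory $T$. Let $W$ be the set of evaluations that send all of $T$ to $1$. Since $T$ is closed under the complete calculus $\mathsf H$,
$$\varphi\in T\iff w(\varphi)=1\text{ for all }w\in W. \tag{4.1}$$
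So if the conclusion of a rule has a value other than $1$ somewhere in $W$, then so does one of its premises. For $(\mathsf{Mon})$ this reads:
$$\text{if }v(\Box\chi)\not\leqslant v(\Box\theta)\text{ for some }v\in W,\text{ then }w(\chi)\not\leqslant w(\theta)\text{ for some }w\in W. \tag{4.2}$$
The two common axioms give, for $v\in W$ and finitely many formulas $\psi_i$,
$$\textstyle\bigwedge_i v(\Box\psi_i)\leqslant v\bigl(\Box\bigwedge_i\psi_i\bigr). \tag{4.3}$$

**Definition 4.1.** Let $v\in W$ and $a\not\leqslant v(\Box\varphi)$, and let $\Psi\subseteq Fm$. A *$\Psi$-witness* for $v,a,\varphi$ is a pair $(w,b)\in W\times B$ such that
$$b\odot v(\Box\psi)\leqslant w(\psi)\ \text{ for all }\psi\in\Psi,\qquad\text{and}\qquad b\odot a\not\leqslant w(\varphi).$$
The calculus *has finite witnesses* if such a pair exists for every theory $T$, all such $v,a,\varphi$, and every finite $\Psi$.

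In view of (3.1), an arrow of degree $b$ from $v$ to $w$ is then compatible with the values $v(\Box\psi)$ for $\psi\in\Psi$, and it prevents $\Box\varphi$ from reaching $a$.

**Definition 4.2.** If $W\neq\emptyset$, the model $\mathfrak M_T$ has the set of worlds $W\times B$, the valuation $V(p,(w,b)):=w(p)$, and the accessibility relation
$$R\bigl((v,c),(w,b)\bigr):=\begin{cases}b&\text{if }b\odot v(\Box\psi)\leqslant w(\psi)\text{ for all }\psi\in Fm,\\ 0&\text{otherwise.}\end{cases}$$

As $R$ takes its values in $B$, this is a model over $\mathsf K$.

**Lemma 4.3** (Truth Lemma). *If the calculus has finite witnesses, then $V(\varphi,(v,c))=v(\varphi)$ for every formula $\varphi$ and every world $(v,c)$ of $\mathfrak M_T$.*

*Proof.* We argue by induction, and only the step from $\varphi$ to $\Box\varphi$ needs proof. Put $a=V(\Box\varphi,(v,c))$. The definition of $R$, the induction hypothesis and (3.1) give $v(\Box\varphi)\leqslant a$.

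Suppose that $a\not\leqslant v(\Box\varphi)$. Since $A$ is finite, $A^{Fm}\times B$ is compact in the product topology. For finite $\Psi$, the $\Psi$-witnesses for $v,a,\varphi$ form a nonempty subset of this space. The subset is closed, because each condition defining it, including those for membership in $W$, involves finitely many coordinates. It shrinks as $\Psi$ grows. Hence one pair $(w,b)$ is a $\Psi$-witness for all finite $\Psi$. For this pair, $R((v,c),(w,b))=b$ and $b\odot a\not\leqslant w(\varphi)=V(\varphi,(w,b))$. This contradicts (3.1). ∎

**Proposition 4.4.** *If a calculus is sound for $\mathsf K$ in the sense of Lemma 3.2 and has finite witnesses, then it satisfies the three items of Theorem 3.1.*

*Proof.* 1) One direction is soundness. The other is the Truth Lemma for $T=\mathsf L$.

2) By item 1, both sides of the equivalence quantify over the same evaluations. The remaining assertions follow from the completeness of $\mathsf H$.

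3) One direction is soundness. For the other, let $T$ be the least theory containing $\Gamma$, and let $\varphi\notin T$. By (4.1), $v(\varphi)\neq1$ for some $v\in W$. By the Truth Lemma, $\Gamma$ is valid in $\mathfrak M_T$ and $\varphi$ is not. ∎

### 4.2 Arbitrary, idempotent and crisp frames

**Lemma 4.5.** *The calculi $\mathsf C_1$, $\mathsf C_2$ and $\mathsf C_3$ have finite witnesses.*

*Proof.* Given $v,a,\varphi$ and a finite $\Psi$, put
$$\chi:=\bigwedge_{\psi\in\Psi}\bigl(\overline{v(\Box\psi)}\to\psi\bigr),\qquad\theta:=\overline a\to\varphi .$$
By residuation, $(w,b)\in W\times B$ is a $\Psi$-witness iff $b\leqslant w(\chi)$ and $b\not\leqslant w(\theta)$. By the axioms $(\mathsf{Ax})$ and (4.3), we have $v(\Box\chi)=1$ and $v(\Box\theta)=a\to v(\Box\varphi)\neq1$.

$\mathsf C_1$) By (4.2), there is $w\in W$ with $w(\chi)\not\leqslant w(\theta)$. Take $b=w(\chi)$.

$\mathsf C_2$) As $A$ is finite, repeated squaring makes every element idempotent after a fixed number of steps. Square $\chi$ that many times to obtain $\chi'$. The additional axiom gives $v(\Box\chi')=1$. By (4.2), there is $w\in W$ with $w(\chi')\not\leqslant w(\theta)$. Take $b=w(\chi')$, which is idempotent and below $w(\chi)$.

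$\mathsf C_3$) Every element other than $1$ is below $k$, so the additional axiom gives $v(\Box(\overline k\vee\theta))\leqslant k$. By (4.2), there is $w\in W$ with $w(\chi)\not\leqslant k\vee w(\theta)$. This forces $w(\chi)=1$ and $w(\theta)\neq1$. Take $b=1$. ∎

By Proposition 4.4, this proves Theorem 3.1 for the first three rows of Table 1.

## 5 Completeness over a finite MV chain

In this section the algebra is $\textbf{Ł}_n$ and there are no canonical constants.

### 5.1 Arbitrary and crisp frames

**Lemma 5.1.** *The calculi $\mathsf C_4$ and $\mathsf C_5$ have finite witnesses.*

*Proof.* Let $v,a,\varphi$ and a finite $\Psi$ be given. Since $a\not\leqslant v(\Box\varphi)$, we have $a\neq0$. We may discard those $\psi\in\Psi$ with $v(\Box\psi)=0$, as they impose no condition.

$\mathsf C_4$) For $c\neq0$, let $\varphi_c$ be the conjunction of the $\psi\in\Psi$ with $v(\Box\psi)=c$. By (4.3), $c\leqslant v(\Box\varphi_c)$. Thus $v$ sends the conclusion of $(\mathsf R_a)$ to $0$. By (4.1), the premise for some $b$ fails at some $w\in W$. This means that $b\odot c\leqslant w(\varphi_c)$ for all $c\neq0$ and $b\odot a\not\leqslant w(\varphi)$. So $(w,b)$ is a $\Psi$-witness.

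$\mathsf C_5$) For $\psi\in\Psi$, put $\psi':=\eta_{v(\Box\psi)}(\psi)$. The additional axiom gives $v(\Box\psi')=1$. The previous paragraph, applied to the formulas $\psi'$, yields $w\in W$ and $b\in A$ with $b\leqslant w(\psi')$ for all $\psi\in\Psi$ and $b\odot a\not\leqslant w(\varphi)$. Then $b\neq0$, so $w(\psi')=1$, that is, $v(\Box\psi)\leqslant w(\psi)$. Also $a\not\leqslant w(\varphi)$. So $(w,1)$ is a $\Psi$-witness. ∎

This completes the proof of Theorem 3.1. In [2] the global logic of the last row is presented with the Necessity rule, and that form follows easily.

**Corollary 5.2.** *Over $\textbf{Ł}_n$, the global logic of $\mathsf{CFr}$ is axiomatized by the set $\mathsf L$ of $\mathsf C_5$, Modus Ponens, and the Necessity rule $\varphi\vdash\Box\varphi$.*

*Proof.* Necessity is sound. By item 3 of Theorem 3.1, it remains to derive $(\mathsf{Mon})$ and $(\mathsf R_a)$. Let $\pi$ be the premise of $(\mathsf R_a)$ for $b=1$, and let $\kappa$ be its conclusion. In a crisp model, if $\kappa$ has value $0$ at $x$, then $\pi$ has value $0$ at some successor of $x$. So $\Box\pi\to\kappa$ is valid over $\mathsf{CFr}$. So is $\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)$, since $\Box$ is the meet over the successors. By item 2, both schemata lie in $\mathsf L$. Necessity and Modus Ponens now give the two rules. ∎

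### 5.2 A calculus without the rules $(\mathsf R_a)$

This subsection is not needed for the Main Theorem. It shows that the same method replaces the rules $(\mathsf R_a)$ by axioms. Let $\mathsf C_6$ consist of the part common to all the calculi and, for each truth value $a$, the axiom
$$\eta_a(\Box\varphi)\leftrightarrow\bigwedge_{b\neq0}\neg\eta_b\bigl(\neg\Box\eta_{b\odot a}(\varphi)\bigr). \tag{$\mathsf{Cut}_a$}$$
An evaluation $v$ satisfies this axiom exactly when
$$a\leqslant v(\Box\varphi)\iff \neg b<v(\Box\eta_{b\odot a}(\varphi))\ \text{ for all }b\neq0. \tag{5.1}$$
The axiom reads the accessibility relation through its level cuts, an idea used with additional modalities in [3, 13].

**Theorem 5.3.** *The three items of Theorem 3.1 hold for $\mathsf C_6$ and the class $\mathsf{Fr}$ over $\textbf{Ł}_n$.*

*Proof.* We apply Proposition 4.4. In a model, and for $b\neq0$, the inequality $\neg b<V(\Box\eta_{b\odot a}(\varphi),x)$ says that $b\odot a\leqslant V(\varphi,y)$ whenever $b\leqslant R(x,y)$. By (3.1), this holds for all $b\neq0$ iff $a\leqslant V(\Box\varphi,x)$. So $\mathsf C_6$ is sound.

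Now let $v\in W$, let $a\not\leqslant v(\Box\varphi)$, and let $\Psi$ be finite. By (5.1), there is $b\neq0$ with $v(\Box\theta)\leqslant\neg b$, where $\theta:=\eta_{b\odot a}(\varphi)$. Put
$$\chi:=\bigwedge_{\psi\in\Psi}\eta_{b\odot v(\Box\psi)}(\psi).$$
Apply (5.1) to each $\psi\in\Psi$ with the value $v(\Box\psi)$. Together with (4.3) and the linearity of the order, this gives $\neg b<v(\Box\chi)$. By (4.2), there is $w\in W$ with $w(\chi)=1$ and $w(\theta)=0$. Then $(w,b)$ is a $\Psi$-witness. ∎

## 6 Concluding Remarks

Problem 4 of [2] asks whether the global logic of $\mathsf{Fr}$ is the least extension of the local one that is closed under Monotonicity. The only modal rule of $\mathsf C_1$ and of $\mathsf C_6$ is $(\mathsf{Mon})$. Hence the answer is positive for every finite $\mathbf A^{\mathbf c}$ and for every $\textbf{Ł}_n$. For infinite algebras, Vidal [12] has answered the corresponding question about crisp frames and Necessity in the negative. The calculus $\mathsf C_6$ also offers an answer to Problem 7 of [2], which asks for a simpler axiomatization over $\textbf{Ł}_n$.

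We have kept the hypotheses of [2], and two of its questions are not addressed here.

**Problem 1.** Axiomatize the logics of crisp frames over a finite $\mathbf A^{\mathbf c}$ with several coatoms.

**Problem 2.** Axiomatize the minimum modal logic of an arbitrary finite residuated lattice without canonical constants.

## References

[1] P. Blackburn, M. de Rijke and Y. Venema. *Modal Logic*. Cambridge University Press, 2001.

[2] F. Bou, F. Esteva, L. Godo and R. O. Rodríguez. On the minimum many-valued modal logic over a finite residuated lattice. *Journal of Logic and Computation*, 21(5):739–790, 2011. arXiv:0811.2107.

[3] F. Bou, F. Esteva, L. Godo and R. O. Rodríguez. Characterizing fuzzy modal semantics by fuzzy multimodal systems with crisp accessibility relations. In *Proceedings of IFSA-EUSFLAT*, 2009.

[4] M. Busaniche, P. Cordero and R. O. Rodríguez. Algebraic semantics for the minimum many-valued modal logic over Łn. *Fuzzy Sets and Systems*, 2022.

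[5] R. Cignoli, I. M. L. D'Ottaviano and D. Mundici. *Algebraic Foundations of Many-Valued Reasoning*. Kluwer, 2000.

[6] M. Fitting. Many-valued modal logics, I and II. *Fundamenta Informaticae*, 15, 1991, and 17, 1992.

[7] G. Hansoul and B. Teheux. Completeness results for many-valued Łukasiewicz modal systems and relational semantics. arXiv:math/0612542, 2006.

[8] A. Kurz, W. Poiger and B. Teheux. Many-valued coalgebraic logic over semi-primal varieties. *Logical Methods in Computer Science*, 20(3), 2024.

[9] C.-Y. Lin and C.-J. Liau. Many-valued coalgebraic modal logic: one-step completeness and finite model property. arXiv:2012.05604.

[10] L. Schröder and D. Pattinson. Strong completeness of coalgebraic modal logics. arXiv:0902.2072, 2009.

[11] I. Sedlár. Finitely-valued propositional dynamic logic. In *Advances in Modal Logic*, vol. 13, pp. 561–579, 2020.

[12] A. Vidal. Non axiomatizability of modal Łukasiewicz logic. arXiv:2101.08767, 2021.

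[13] A. Vidal, F. Esteva and L. Godo. Axiomatizing logics of fuzzy preferences using graded modalities. arXiv:1909.07674, 2019.
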